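\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\providecommand{\keywords}[1]{\textbf{\textit{Keywords: \,}} #1}
\providecommand{\msc}[1]{\textbf{\textit{2020 Mathematics Subject Classification: \,}} #1}

\begin{document}

\title{Topological Defects in Finitely Dependent Random Fields: \\ the Kibble Bound without the Geodesic Rule}
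\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kibble's causality argument predicts that a random field with a symmetric law and a finite range of dependence contains topological defects.
We determine for which vacuum manifolds this is true.
For complex fields we prove the predicted density of vortices with an absolute constant, without the geodesic rule and without any moment assumption.
In contrast, every closed connected manifold with finite fundamental group is the target of an invariant, finitely dependent field \textit{without} defects, in every dimension.
As an application, $\Z^d$ has a finitely dependent proper $4$-colouring which is invariant under all isometries and all permutations of the colours.
\end{abstract}
\keywords{Kibble mechanism, vortices, finite dependence, cluster expansion, obstruction theory} \\
\msc{60G60, 82B20, 55S35, 60C05}

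\section{Introduction}

In 1976 Kibble, \cite{Ki76}, argued that a phase transition which breaks a symmetry must leave topological defects behind, since regions that cannot communicate choose their ground states independently.
The resulting bound of roughly one defect per causal horizon underlies the monopole problem of cosmology, \cite{EiStTo80}, the theory of cosmic strings, \cite{VaVi84,ViSh94}, and the theory of defect formation in condensed matter, \cite{Zu85}.

The argument concerns a stationary random field $u$ which, away from its defects, takes values in a vacuum manifold $M=G/H$.
Symmetry and causality provide two pieces of information: the law of $u$ is invariant under $G$, and the restrictions of $u$ to sets at distance $\ell$ are independent.
To count defects, one samples $u$ on a lattice of spacing $\ell$ and \textit{assumes} that neighbouring values are joined by shortest paths in $M$.
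This is the geodesic rule.
For $M=S^1$ it puts a vortex into a lattice square with probability $\frac13$, which suggests
\begin{equation}\label{eq: kibble}
\text{density of vortices} \geq c\,\ell^{-2}
\end{equation}
with a universal constant $c>0$.
The same reasoning is commonly applied to every non-trivial homotopy group of $M$.
However, the geodesic rule is not a consequence of causality.
The field may wind arbitrarily often between two lattice sites, and these windings may be coordinated so as to avoid defects.

This raises the question which defects are forced by symmetry and causality alone.
For monopoles, a bound was proposed in \cite{We83} and disputed in \cite{Vi84}.
In \cite{KiWe91}, Kibble and Weinberg argue that the answer depends on the field content of the model, and that in suitable models monopoles need not appear at all.
For vortices of Gaussian fields the density can be computed explicitly, see for example \cite{BeDe00}, but Gaussianity is destroyed by a nonlinear evolution.
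To our knowledge, \eqref{eq: kibble} has not been derived from symmetry and finite dependence.

The closest rigorous results concern processes with finitely many states.
Holroyd, Schramm, and Wilson show in \cite{HoScWi17} that $\Z^2$ has no stationary, finitely dependent proper $3$-colouring, by studying the fluctuations of the associated height function.
In \cite{ChTh26}, Chandgotia and Thorat derive cohomological obstructions of this kind for other subshifts, in particular for tilings.
In these works the height function has bounded increments and the constraint holds everywhere.
On the other hand, finitely dependent $4$-colourings of $\Z^d$ exist, \cite{HoLi16}, and they can be made invariant under isometries, \cite{Ho23}.
Invariance under permutations of the colours was obtained for $d=1$ in \cite{HoLi15,HoLi16}.
The constructions for $d\geq2$ in \cite{HoLi16,Ho23,Ti24} do not provide it, cf.~the final remark of \cite{Ti24}.

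In this paper we answer the question for all compact homogeneous vacuum manifolds.
We prove \eqref{eq: kibble} with $c=\frac1{200}$, Theorem \ref{thm: kibble}, and we show that defects are forced if and only if $M$ is disconnected or $\pi_1(M)$ is infinite, Theorem \ref{thm: classification}.
In particular, the higher homotopy groups play no role.
The main difficulty in the lower bound is that it cannot be seen in any bounded region (see Remark \ref{rem: counter}).
We assume that vortices are rare and use a cluster expansion to condition on their absence in the whole plane.
The conditioned field turns out to have both long-range order and decaying correlations, which is impossible.
For the existence result we extend a random map over the skeleta of a simplex and remove each obstruction by a correction which is not equivariant, but whose \textit{law} is.

The setting and the results are given in Sections \ref{sec: setting} and \ref{sec: outline}.
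Section \ref{sec: prelim} collects the tools from statistical mechanics and topology.
The lower bounds are proved in Sections \ref{sec: key}--\ref{sec: long}, and the constructions are carried out in Sections \ref{sec: simplex}--\ref{sec: colour}.

\subsection{Setting of the Problem}\label{sec: setting}

A \textit{random field} is a random continuous map $u$ from $\R^d$ to $\C$ or to a closed manifold $M$.
It is \textit{stationary} if $u(\cdot+x)$ has the same law as $u$ for all $x\in\R^d$.
It is \textit{$\ell$-dependent} if $u_{|A}$ and $u_{|B}$ are independent whenever $\operatorname{dist}(A,B)\geq\ell$, and \textit{finitely dependent} if this holds for some $\ell>0$.
We use the same terms for processes on $\Z^d$.

If a group $G$ acts on $M$, we call $u$ \textit{$G$-invariant} if $gu$ has the same law as $u$ for all $g\in G$.
For complex fields we need much less than invariance under all rotations.

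\begin{definition}
A random field $u:\R^d\to\C$ is \textit{symmetric} if there exists $\zeta\in S^1\setminus\{1\}$ such that $\zeta u$ has the same law as $u$.
\end{definition}

If $u$ has no zero on the boundary of a square $Q$, then $\deg(u,\partial Q)$ denotes its winding number.
Finally, the Ginzburg-Landau energy density with core radius $\varepsilon>0$ is
\begin{equation*}
e_\varepsilon(u)=\frac12|\nabla u|^2+\frac1{4\varepsilon^2}(1-|u|^2)^2 .
\end{equation*}

\subsection{Outline}\label{sec: outline}

Our first result is the Kibble bound for vortices.

\begin{theorem}\label{thm: kibble}
Let $u:\R^2\to\C$ be a stationary, symmetric, $\ell$-dependent random field and $Q=[0,\ell]^2$. Then
\begin{equation*}
\P\big(u\text{ has a zero on }\partial Q\ \text{ or }\ \deg(u,\partial Q)\neq0\big)>\frac1{200}.
\end{equation*}
In particular, $u$ has a zero in $Q$ with probability larger than $\frac1{200}$.
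\end{theorem}

Since the constant does not depend on the field, the theorem can also be applied after the field has been modified.
This leads to the last part of the next statement.

\begin{theorem}\label{thm: consequences}
Let $d\geq2$ and let $u:\R^d\to\C$ be a stationary, symmetric, $\ell$-dependent random field.
\begin{enumerate}[label=(\roman*)]
\item It holds $\E\,\mathcal{H}^{d-2}(\{u=0\}\cap[0,\ell]^d)\geq\frac1{200}\ell^{d-2}$. \label{item: density}
\item If $u$ is of class $C^1$ and $\varepsilon\leq\varepsilon_0\ell$, where $\varepsilon_0>0$ is an absolute constant, then
\begin{equation*}
\E\,e_\varepsilon(u)(0)\geq\frac1{6400\,\ell^2}\log\frac\ell\varepsilon .
\end{equation*} \label{item: energy}
\item Let $d=3$ and $R\geq\ell$. With probability at least $\frac1{7200}$, the square $[0,R]^2\times\{0\}$ meets a connected component of $\{u=0\}$ of diameter at least $R$. \label{item: long}
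\end{enumerate}
\end{theorem}

\begin{remark}
The orders in \ref{item: density} and \ref{item: energy} are optimal.
For $\ell=1$ they are attained by $g/\sqrt{|g|^2+\varepsilon^2}$, where $g$ is complex white noise convolved with a mollifier supported in $B_{1/2}(0)$.
We do not claim that the constants are optimal.
Nor do we show in \ref{item: long} that there are infinite lines, as predicted in \cite{VaVi84}; see \cite{ShYa14} for this question in a lattice model.
\end{remark}

\begin{remark}
Global cosmic strings are the zero lines of solutions of
\begin{equation*}
\partial_t^2u-\Delta u+\varepsilon^{-2}(|u|^2-1)u=0\quad\text{in }\R^3\times(0,\infty).
\end{equation*}
Smooth data launch a unique global smooth solution, by \cite{Jo61} and the finite speed of propagation.
Let the pair $(u,\partial_tu)$ at time $0$ be stationary, $\ell_0$-dependent, and invariant in law under a change of sign.
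Then Theorem \ref{thm: consequences} applies to $u(\cdot,t)$ with $\ell=\ell_0+2t$.
Hence, the mean length of strings per unit volume is at least $\frac1{200}(\ell_0+2t)^{-2}$ for all $t\geq0$.
This is the lower bound in the scaling law for string networks, cf.~\cite{ViSh94}.
\end{remark}

\begin{remark}\label{rem: counter}
Without stationarity there need not be any zero.
Let $(\chi_j)_{j\geq0}$ be a locally finite partition of unity on $\R^2$ with supports of diameter less than $1$.
Let $\phi_j$ be independent real random variables whose characteristic functions vanish outside $[-2^{-j-2},2^{-j-2}]$.
Then $\E\exp(i\sum_ja_j\phi_j)=0$ for all finitely supported $(a_j)$ with $|\sum_ja_j|\geq1$.
Thus $e^{i\phi_0}$ is uniformly distributed and independent of $(\phi_j-\phi_0)_j$.
Consequently, $u=\exp(i\sum_j\chi_j\phi_j)$ is $1$-dependent and $S^1$-invariant, and $|u|=1$.
In the same way, identically distributed $\phi_j$ yield an invariant field on any given bounded set.
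\end{remark}

Next, we turn to general targets.

\begin{theorem}\label{thm: free}
Let $M$ be a closed, connected Riemannian manifold with finite fundamental group, and let $G$ be its isometry group.
For all $d\geq1$ and $\ell>0$ there exists a stationary, $G$-invariant, $\ell$-dependent, locally Lipschitz random field $u:\R^d\to M$ such that
\begin{equation*}
\E\int_{[0,1]^d}|\nabla u|^2\,dx\leq C(M,d)\,\ell^{-2}.
\end{equation*}
\end{theorem}

\begin{remark}
For $M=S^2$ and $d=3$ there is a simple example in the spirit of \cite{KiWe91}.
A smooth Gaussian field $\R^3\to\C^2$ with independent components has no zeros, so it can be normalized and composed with the Hopf map.
This fails for $d\geq4$.
\end{remark}

Together, Theorems \ref{thm: kibble} and \ref{thm: free} answer the question from the introduction.

\begin{theorem}\label{thm: classification}
Let $G$ be a compact Lie group, $H$ a closed subgroup, and $d\geq2$.
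A stationary, $G$-invariant, finitely dependent random field $u:\R^d\to G/H$ exists if and only if $G/H$ is connected and has finite fundamental group.
\end{theorem}

The construction behind Theorem \ref{thm: free} also has a discrete consequence.
A \textit{proper $q$-colouring} is a map $\Z^d\to\{1,\dots,q\}$ which takes different values at neighbouring sites.

\begin{theorem}\label{thm: colour}
For all $d\geq2$ and $q\geq4$ there exists a finitely dependent random proper $q$-colouring of $\Z^d$ whose law is invariant under all isometries of $\Z^d$ and all permutations of the colours.
\end{theorem}

By \cite{HoScWi17}, the condition $q\geq4$ is necessary.

\section{Preliminaries}\label{sec: prelim}

\subsection{Lattice Configurations}

A \textit{configuration} $(s,\eta)$ consists of spins $s_x\in S^1\cup\{0\}$ for $x\in\Z^2$ and of increments $\eta_{xy}=-\eta_{yx}\in\R$ for nearest neighbours $x,y$.
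For a lattice path $\Gamma$, we write $\eta(\Gamma)$ for the sum of the increments along $\Gamma$.
The plaquette $Q_x=x+[0,1]^2$ is called \textit{regular} if $\eta(\partial Q_x)=0$ and
\begin{equation*}
|s_y|=1\quad\text{and}\quad s_z=e^{i\eta_{yz}}s_y\quad\text{for every edge $yz$ of }Q_x .
\end{equation*}
Otherwise it is \textit{singular}.
For $A\subseteq\Z^2$, let $\F_A$ be the $\sigma$-algebra generated by the $s_x$ and $\eta_{xy}$ with $x,y\in A$.
A function is \textit{local} if it is $\F_A$-measurable for a finite set $A$.

\begin{definition}\label{def: admissible}
A probability measure $\P$ on configurations is \textit{admissible} if
\begin{enumerate}[label=(\alph*)]
\item it is invariant under the translations of $\Z^2$,
\item it is invariant under $(s,\eta)\mapsto(\zeta s,\eta)$ for some $\zeta\in S^1\setminus\{1\}$,
\item $\F_A$ and $\F_B$ are independent whenever $A\cap B=\emptyset$.
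\end{enumerate}
\end{definition}

\subsection{The Cluster Expansion}

Let $W=\{-1,0,1,2\}\times\{0,1,2\}$.
We call $x,y\in\Z^2$ \textit{adjacent} if $x+W$ meets $y+W$, i.e., if $|x_1-y_1|\leq3$ and $|x_2-y_2|\leq2$.
Every site is adjacent to itself and to $34$ other sites.
Connectedness of subsets of $\Z^2$ will refer to this relation, and $\overline{A}$ denotes the set of sites adjacent to some site of $A$.
We fix
\begin{equation*}
b=\frac1{100}\quad\text{and}\quad r=\frac{e^{1/2+b}}{195},
\end{equation*}
and claim that
\begin{equation}\label{eq: animals}
\sum_{S\ni x,\ S\text{ finite and connected}}r^{|S|}\leq\frac1{70}.
\end{equation}
Indeed, let $\sigma_n$ be the part of the sum with $|S|\leq n$.
Every component of $S\setminus\{x\}$ contains a site adjacent to $x$, so that $\sigma_{n+1}\leq r(1+\sigma_n)^{34}$.
Since $r(1+\frac1{70})^{34}\leq\frac e{195}<\frac1{70}$, the claim follows by induction.

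The use of polymer expansions for weakly dependent rare events is well known, see for example \cite{ScSo05}.
We need the following version.
We abbreviate $Y_S=\prod_{x\in S}Y_x$.

\begin{lemma}\label{lemma: cluster}
Let $\P$ be admissible and $\Lambda\subseteq\Z^2$ finite.
For $x\in\Lambda$ let $Y_x$ be a bounded, complex, $\F_{x+W}$-measurable function, and assume that $\E|Y_S|\leq195^{-|S|}$ for all $S\subseteq\Lambda$.
Then there exist numbers $\Phi(S)$, indexed by the non-empty connected sets $S\subseteq\Lambda$, such that
\begin{enumerate}[label=(\roman*)]
\item $Z(\Lambda'):=\E\prod_{x\in\Lambda'}(1+Y_x)=\exp\sum_{S\subseteq\Lambda'}\Phi(S)$ for all $\Lambda'\subseteq\Lambda$,
\item $\Phi(S)$ is determined by the family $(Y_x)_{x\in S}$, \label{item: cl2}
\item $\sum_{S\cap\overline{\{x\}}\neq\emptyset}|\Phi(S)|\,e^{b|S|}\leq\frac12$ for all $x\in\Z^2$. \label{item: cl3}
\end{enumerate}
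\end{lemma}

\begin{proof}
Call a non-empty, finite, connected set $\gamma$ a polymer.
Let $w(\gamma)=\E Y_\gamma$ if $\gamma\subseteq\Lambda$, and $w(\gamma)=0$ otherwise.
Two polymers $\gamma,\gamma'$ are incompatible if $\gamma'$ meets $\overline\gamma$.
By independence, $\E Y_S$ factorizes over the components of $S$.
Hence, $Z(\Lambda')$ is the sum of $\prod_\gamma w(\gamma)$ over all compatible families of polymers in $\Lambda'$.

The theorem of Koteck\'y and Preiss, \cite{KoPr86}, states the following.
Suppose that two functions $a,a'\geq0$ satisfy $\sum_{\gamma'}|w(\gamma')|e^{a(\gamma')+a'(\gamma')}\leq a(\gamma)$ for all $\gamma$, where the sum runs over the polymers incompatible with $\gamma$.
Then the partition function of a finite set of polymers is the exponential of the sum of numbers $\Phi^T(\mathcal{C})$ over the clusters $\mathcal{C}$ in this set.
Here, a cluster is a set of polymers which is connected with respect to incompatibility, $\Phi^T(\mathcal{C})$ depends only on the weights in $\mathcal{C}$, and
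\begin{equation*}
\sum_{\mathcal{C}\text{ incompatible with }\gamma}|\Phi^T(\mathcal{C})|\exp\sum_{\gamma'\in\mathcal{C}}a'(\gamma')\leq a(\gamma).
\end{equation*}
By \eqref{eq: animals} and $|\overline\gamma|\leq35|\gamma|$, the hypothesis holds for $a(\gamma)=\frac12|\gamma|$ and $a'(\gamma)=b|\gamma|$.
It remains to define $\Phi(S)$ as the sum of $\Phi^T(\mathcal{C})$ over the clusters with union $S$, and to take $\gamma=\{x\}$.
\end{proof}

\subsection{Obstruction Theory with Lipschitz Bounds}\label{sec: obstruction}

Let $\Sigma$ be the simplicial complex of all non-empty finite subsets of $\{0,1,2,\dots\}$, and let $\Sigma_+$ be the subcomplex of the simplices which do not contain $0$.
The $k$-skeleta $\Sigma^k$ and $\Sigma_+^k$ carry the $\ell^1$-distance of the barycentric coordinates.
A $k$-simplex is identified with the standard simplex $\Delta^k$ by the order of its vertices.

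We regard cochains as alternating functions of the vertices which vanish if a vertex is repeated.
The coboundary is denoted by $\delta$, and we set $\iota_jw=w(j,\cdot)$.
In positive degree it holds
\begin{equation}\label{eq: cone}
w=\delta\iota_jw+\iota_j\delta w .
\end{equation}

\begin{lemma}\label{lemma: haar}
Let $K$ be a compact, metrizable abelian group and $n\geq1$.
Let $w$ be a $K$-valued $n$-cochain on $\Sigma_+$, and let $\alpha$ be an $(n-1)$-cochain on $\Sigma_+$ with independent, Haar distributed values.
Then $w+\delta\alpha$ is uniformly distributed on $\{w':\delta w'=\delta w\}$.
\end{lemma}

\begin{proof}
By \eqref{eq: cone} for $j=1$, the map $\delta$ is a continuous homomorphism from the compact group of $(n-1)$-cochains \textit{onto} the group of $n$-cocycles.
Hence, it maps Haar measure to Haar measure.
The set in the statement is the coset of $w$, and uniform distribution means the translated Haar measure.
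\end{proof}

Now, let $M$ be a closed, simply connected Riemannian manifold and $k\geq1$.
Then $\pi_k(M)$ is a finitely generated abelian group, \cite{Se51}, whose elements are free homotopy classes.
The isometry group $G$ is a compact Lie group, and it acts on $\pi_k(M)$ through its finite group of components.
We recall the following facts from \cite[\S\S 32--33]{St51}.
A continuous map $V:\Sigma^k\to M$ has an \textit{obstruction cocycle} $c_V$, whose value on a $(k+1)$-simplex $\rho$ is the class of $V_{|\partial\rho}$ in $\pi_k(M)$.
Two maps $f',f:\Delta^k\to M$ with the same boundary values have a \textit{difference class} $[f',f]\in\pi_k(M)$, and for given $f$ every class occurs.
If $V'=V$ on $\Sigma^{k-1}$, these classes form a $k$-cochain and, with the appropriate sign convention,
\begin{equation}\label{eq: difference}
c_{V'}=c_V+\delta[V',V].
\end{equation}
Both notions commute with the action of $G$.

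\begin{lemma}\label{lemma: lipschitz}
Let $L>0$ and let $A_0\subseteq\pi_k(M)$ be finite. There exists $L'>0$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item The $L$-Lipschitz maps $\partial\Delta^{k+1}\to M$ represent only finitely many homotopy classes. \label{item: lip1}
\item There is a Borel map $\mathcal{E}$ which assigns to every null-homotopic $L$-Lipschitz map $f:\partial\Delta^k\to M$ an $L'$-Lipschitz extension to $\Delta^k$. \label{item: lip2}
\item There is a Borel map $\mathcal{D}$ which assigns to every $L$-Lipschitz map $f:\Delta^k\to M$ and every $a\in A_0$ an $L'$-Lipschitz map $f'$ with the same boundary values and $[f',f]=a$. \label{item: lip3}
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $M$ into a Euclidean space, and choose $\theta>0$ such that the nearest point projection $\Pi$ is Lipschitz on the closed $\theta$-neighbourhood of $M$.
By the Arzel\`a-Ascoli theorem, each of the three families of maps contains a finite $\theta$-net $f_1,\dots,f_n$ for the uniform norm.
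Given $f$, let $j$ be the first index with $\|f-f_j\|_\infty\leq\theta$.
Then $\Pi(f_j+t(f-f_j))$, $0\leq t\leq1$, is a homotopy from $f_j$ to $f$. This proves \ref{item: lip1}.

For a function $h$ on $\partial\Delta^k$, let $\hat h$ be the extension which is $1$-homogeneous with respect to the barycentre.
A continuous map $F:\Delta^k\to M$ with Lipschitz boundary values is homotopic, relative to the boundary, to a Lipschitz map.
Namely, take $\Pi(\tilde F+\hat h)$, where $\tilde F$ is a smooth approximation of $F$ and $h=(F-\tilde F)_{|\partial\Delta^k}$.
In \ref{item: lip2} we can therefore fix Lipschitz extensions $F_j$ of the $f_j$ and put $\mathcal{E}(f)=\Pi(F_j+\hat h)$ with $h=f-f_j$.
In \ref{item: lip3} we fix Lipschitz maps $f_{j,a}$ with $[f_{j,a},f_j]=a$ and put $\mathcal{D}(f,a)=\Pi(f_{j,a}+f-f_j)$.
The difference class of $\Pi(f_{j,a}+t(f-f_j))$ and $\Pi(f_j+t(f-f_j))$ does not depend on $t$, so it equals $a$ for $t=1$.
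\end{proof}

\section{Proofs of the Main Results}

\subsection{The Lower Bound on the Lattice}\label{sec: key}

All lower bounds in this paper follow from the next statement.

\begin{proposition}\label{prop: lattice}
If $\P$ is admissible, then $\P(Q_0\text{ is singular})>\frac1{200}$.
\end{proposition}

\begin{proof}
Let $B_x$ be the event that $Q_x$ is singular, and assume that $p=\P(B_0)\leq\frac1{200}$.
We first construct a measure $\P^*$ without singular plaquettes and show that its correlations decay.
Then we show that the phase does not fluctuate at large distances under $\P^*$.
This is the counterpart of the height function argument in \cite{HoScWi17}.
The last step turns it into long-range order.
It is a variant of the classical relation between tight cocycles and coboundaries, \cite{MoSc80}.

\medskip\noindent
\textbf{Step 1.} \emph{Conditioning on the absence of singular plaquettes.} \\
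Let $J=\{(1,0),(-1,1),(0,1),(1,1)\}$.
For a finite set $\Lambda\subseteq\Z^2$ and $x\in\Lambda$ define
\begin{equation*}
T_x=B_x\setminus\bigcup_{y\in(x+J)\cap\Lambda}B_y\ \in\ \F_{x+W}.
\end{equation*}
This event does not depend on $\Lambda$ as soon as $\Lambda\supseteq\overline{\{x\}}$.
If $B_y$ occurs for some $y\in\Lambda$, then $T_x$ occurs for the rightmost such site $x$ in the highest row which contains one.
Therefore, $\prod_{x\in\Lambda}(1-\1_{T_x})$ is the indicator of the event that all $Q_x$, $x\in\Lambda$, are regular.
Moreover,
\begin{equation}\label{eq: product}
\P\Big(\bigcap_{x\in S}T_x\Big)\leq p^{|S|}\quad\text{for all }S\subseteq\Lambda .
\end{equation}
Indeed, if two different plaquettes $Q_x$, $Q_y$ with $x,y\in S$ have a common corner, then $y-x\in\pm J$ and $T_x\cap T_y=\emptyset$.
Otherwise the events $B_x$, $x\in S$, are independent.

Hence, Lemma \ref{lemma: cluster} applies to $Y_x=-\1_{T_x}$.
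In particular, $Z(\Lambda)>0$, and we can define $\P_\Lambda$ as $\P$ conditioned on the regularity of all $Q_x$, $x\in\Lambda$.

Let $A$ be finite, and let $F$ be bounded and $\F_{A+W}$-measurable.
Denote by $\mathcal{S}(A)$ the family of finite sets, including $\emptyset$, all of whose components meet $\overline A$.
Every subset of $\Lambda$ is in a unique way the union of a set $S\in\mathcal{S}(A)$ and a subset of $\Lambda\setminus\overline{A\cup S}$.
Expanding the product $\prod_{x\in\Lambda}(1+Y_x)$ and using independence, we find
\begin{equation}\label{eq: expansion}
\E_\Lambda F=\sum_{S\in\mathcal{S}(A),\ S\subseteq\Lambda}\E[FY_S]\,\rho_\Lambda(A\cup S),
\end{equation}
where
\begin{equation*}
\rho_\Lambda(D)=\frac{Z(\Lambda\setminus\overline D)}{Z(\Lambda)}=\exp\Big(-\sum_{S'\cap\overline D\neq\emptyset}\Phi(S')\Big).
\end{equation*}
By \ref{item: cl2} and \ref{item: cl3} of Lemma \ref{lemma: cluster}, it holds $|\rho_\Lambda(D)|\leq e^{|D|/2}$, and $\rho_\Lambda(D)$ has a limit $\rho(D)$ as $\Lambda\nearrow\Z^2$ which is the same for all exhaustions.
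By \eqref{eq: product} and \eqref{eq: animals},
\begin{equation}\label{eq: domination}
\E|Y_S|\,|\rho_\Lambda(A\cup S)|\leq e^{|A|/2}\,r^{|S|}e^{-b|S|}\quad\text{and}\quad\sum_{S\in\mathcal{S}(A)}r^{|S|}\leq\Big(1+\frac1{70}\Big)^{|\overline A|}\leq e^{|A|/2}.
\end{equation}
Thus we may pass to the limit in \eqref{eq: expansion} and obtain
\begin{equation}\label{eq: limit}
\E^*F:=\lim_{\Lambda\nearrow\Z^2}\E_\Lambda F=\sum_{S\in\mathcal{S}(A)}\E[FY_S]\,\rho(A\cup S),
\end{equation}
where $Y_S$ now takes its eventual value.
On each $\F_{A+W}$ the right hand side is integration against a function in $L^1(\P)$.
By Kolmogorov's theorem, $\E^*$ is therefore the expectation of a probability measure $\P^*$ on configurations.
It is translation invariant because the limit does not depend on the exhaustion, and $\P^*$-almost surely all plaquettes are regular.

\medskip\noindent
\textbf{Step 2.} \emph{Decay of correlations.} \\
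Let $\tau$ be the shift with $s_x\circ\tau=s_{x+e_1}$, and likewise for $\eta$.
Let $F$ and $F'$ be bounded local functions such that $F(\zeta s,\eta)=\zeta F(s,\eta)$.
We claim that
\begin{equation}\label{eq: decay}
\lim_{n\to\infty}\E^*[F\cdot(F'\circ\tau^n)]=0 .
\end{equation}
Choose a finite set $A$ such that both functions are $\F_{A+W}$-measurable.
Let $n$ be so large that $A_n=A+ne_1$ does not meet $\overline A$, and apply \eqref{eq: limit} with $A\cup A_n$ in place of $A$.
Suppose that no component of $S\in\mathcal{S}(A\cup A_n)$ meets both $\overline A$ and $\overline{A_n}$.
Let $S_1$ be the union of the components which meet $\overline A$.
By independence, the term belonging to $S$ contains the factor $\E[FY_{S_1}]$.
As the events $T_x$ are invariant under $s\mapsto\zeta s$, this factor equals $\zeta\,\E[FY_{S_1}]$, so it vanishes.
All other sets satisfy $|S|\geq\frac n3-C(A)$.
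By \eqref{eq: domination}, their total contribution is $O(e^{-bn/3})$.

\medskip\noindent
\textbf{Step 3.} \emph{Rigidity of the phase.} \\
Let $\Gamma^n$ be the straight path from $0$ to $ne_1$.
We claim that there exists $K\in\N$ such that
\begin{equation}\label{eq: rigid}
\inf_{n\geq1}\big|\E^*e^{i\eta(\Gamma^n)/K}\big|>0 .
\end{equation}
Consider a lattice path $\Gamma$ which uses no edge twice.
Let $\eta_x(\Gamma)$ be the contribution of the two edges $\{x,x+e_1\}$ and $\{x,x+e_2\}$ to $\eta(\Gamma)$.
It vanishes unless $x\in\Gamma$.
For $x\in\Lambda$ set
\begin{equation*}
Y_x^\Gamma=(1-\1_{T_x})\,e^{i\eta_x(\Gamma)/K}-1\quad\text{and}\quad X_x=\min\Big\{2,\frac{|\eta_{x,x+e_1}|+|\eta_{x,x+e_2}|}K\Big\}.
\end{equation*}
Then $|Y_x^\Gamma|\leq\1_{T_x}+X_x$.
Within each of the four classes modulo $2\Z^2$ the variables $X_x$ are independent.
Hence, H\"older's inequality gives $\|\prod_{x\in S}X_x\|_{L^m(\P)}\leq\|X_0\|_{L^{4m}(\P)}^{|S|}$ for $m>1$.
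Using H\"older's inequality again and \eqref{eq: product}, we obtain
\begin{equation*}
\E|Y_S^\Gamma|\leq\sum_{I\subseteq S}p^{(1-1/m)|I|}\,\|X_0\|_{L^{4m}(\P)}^{|S\setminus I|}=\Big(p^{1-1/m}+\|X_0\|_{L^{4m}(\P)}\Big)^{|S|}.
\end{equation*}
First, fix $m$ such that $p^{1-1/m}<\frac1{195}$.
By dominated convergence, we can then fix $K$ such that the last bracket is at most $\frac1{195}$.
Note that no moment of $\eta$ is needed here.

Now Lemma \ref{lemma: cluster} applies to $(Y_x^\Gamma)_{x\in\Lambda}$ for all $\Gamma$ and $\Lambda$.
Denote by $\Phi_\Gamma(S)$ the value of $\Phi(S)$ for large $\Lambda$.
These numbers again satisfy the bound \ref{item: cl3}.
The empty path corresponds to the family from step 1.
Taking the quotient of the two partition functions and letting $\Lambda\nearrow\Z^2$ yields
\begin{equation*}
\E^*e^{i\eta(\Gamma)/K}=e^{\Psi(\Gamma)},\quad\text{where }\Psi(\Gamma)=\sum_{S\cap\Gamma\neq\emptyset}\big(\Phi_\Gamma(S)-\Phi_\emptyset(S)\big).
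\end{equation*}
We apply this to $\Gamma=\partial[0,n]^2$ and to its four oriented sides $\Gamma_1=\Gamma^n,\Gamma_2,\Gamma_3,\Gamma_4$.
By \ref{item: cl2} of Lemma \ref{lemma: cluster}, a set $S$ which meets only one side contributes the same amount to $\Psi(\Gamma)$ and to $\sum_i\Psi(\Gamma_i)$.
If $S$ meets two sides and contains a site of $\Gamma$ at distance $j$ from the nearest corner, then $|S|\geq\frac j3$.
For each $j$ there are at most eight such sites.
The contribution of $S$ to the difference is at most $|\Phi_\Gamma(S)|+\sum_i|\Phi_{\Gamma_i}(S)|+3|\Phi_\emptyset(S)|$ in modulus.
Consequently,
\begin{equation*}
\Big|\Psi(\Gamma)-\sum_{i=1}^4\Psi(\Gamma_i)\Big|\leq32\sum_{j\geq0}e^{-bj/3}=:C_0 .
\end{equation*}
Since all plaquettes are regular, $\eta(\Gamma)=0$ holds $\P^*$-almost surely, and so $\operatorname{Re}\Psi(\Gamma)=0$.
It follows that
\begin{equation*}
\prod_{i=1}^4\big|\E^*e^{i\eta(\Gamma_i)/K}\big|\geq e^{-C_0}.
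\end{equation*}
As no factor exceeds $1$, this proves \eqref{eq: rigid}.

\medskip\noindent
\textbf{Step 4.} \emph{Long-range order.} \\
Define a unitary operator on $L^2(\P^*)$ by $\mathcal{U}F=e^{i\eta_{0,e_1}/K}\,F\circ\tau$.
Then $\mathcal{U}^n1=e^{i\eta(\Gamma^n)/K}$.
By \eqref{eq: rigid} and Wiener's theorem, the spectral measure of the function $1$ has an atom at some $\lambda\in S^1$.
By the mean ergodic theorem,
\begin{equation*}
F_N=\frac1N\sum_{n=1}^N\lambda^{-n}\,\mathcal{U}^n1
\end{equation*}
converges in $L^2(\P^*)$ to a function $F\neq0$ with $\mathcal{U}F=\lambda F$ and $|F|\leq1$.
Set $H=s_0F^K$.
Almost surely it holds $|s_0|=1$ and $s_0\circ\tau=e^{i\eta_{0,e_1}}s_0$.
Hence, $H\neq0$ and $H\circ\tau=\lambda^KH$, so that
\begin{equation*}
\big|\E^*[H\cdot(\overline H\circ\tau^n)]\big|=\E^*|H|^2>0\quad\text{for all }n .
\end{equation*}
On the other hand, $F_N$ is a local function of $\eta$ alone and $|F_N|\leq1$.
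Therefore, \eqref{eq: decay} applies to $H_N=s_0F_N^K$ and its complex conjugate.
This gives
\begin{equation*}
\E^*|H|^2\leq2\|H-H_N\|_{L^2(\P^*)}\leq2K\|F-F_N\|_{L^2(\P^*)},
\end{equation*}
which is a contradiction for large $N$.
\end{proof}

\subsection{Density and Energy of Vortices}\label{sec: density}

\begin{proof}[Proof of Theorem \ref{thm: kibble}]
By scaling, we may assume that $\ell=1$.
For $x\in\Z^2$ let $s_x=u(x)/|u(x)|$, with $s_x=0$ if $u(x)=0$.
Let $\eta_{xy}$ be the increment of a continuous argument of $u$ along the segment from $x$ to $y$, with $\eta_{xy}=0$ if $u$ has a zero on this segment.
Two subgraphs of the square lattice without a common vertex have distance at least $1$.
Hence, the law of $(s,\eta)$ is admissible.
If $u$ has no zero on $\partial Q_0$ and $\deg(u,\partial Q_0)=0$, then $Q_0$ is regular.
The assertion follows from Proposition \ref{prop: lattice}.
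\end{proof}

Logarithmic lower bounds for the Ginzburg-Landau energy go back to the ball constructions in \cite{Je99,Sa98}.
In our situation it is enough to average over grids and to estimate the distribution function of $|\nabla u|$, cf.~the Lorentz space estimates in \cite{SeTi08}.

\begin{proof}[Proof of Theorem \ref{thm: consequences} \ref{item: density} and \ref{item: energy}]
Again, let $\ell=1$.
For each $y\in\R^{d-2}$, Theorem \ref{thm: kibble} applies to $u(\cdot,y)$.
By Fubini's theorem, the projection of $\{u=0\}\cap[0,1]^d$ to the last $d-2$ coordinates has expected measure at least $\frac1{200}$.
Since projections do not increase $\mathcal{H}^{d-2}$, this shows \ref{item: density}.

For \ref{item: energy}, we may assume that $d=2$ and that $E=\E\,e_\varepsilon(u)(0)\leq|\log\varepsilon|$.
For $1\leq n\leq\varepsilon^{-1/2}$ consider the grid $\mathcal{G}_n$ of $2(n+1)\leq4n$ unit segments which divides $[0,1]^2$ into $n^2$ equal squares.
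Suppose that $|u|<\frac12$ at a point of one of these segments.
Then either $|u|\leq\frac34$ on the whole segment, or $|u|$ passes from $\frac12$ to $\frac34$ on it.
In both cases the integral of $e_\varepsilon(u)$ over the segment is at least $c/\varepsilon$; in the second case we use $e_\varepsilon(u)\geq|\nabla u|\,|1-|u|^2|/(\sqrt2\varepsilon)$.
By Markov's inequality and stationarity,
\begin{equation*}
\P\Big(\min_{\mathcal{G}_n}|u|<\frac12\Big)\leq C\varepsilon nE\leq C\varepsilon^{1/2}|\log\varepsilon|\leq\frac1{400},
\end{equation*}
provided $\varepsilon_0$ is small.
By Theorem \ref{thm: kibble}, with probability at least $\frac1{400}$ it holds $|u|\geq\frac12$ on $\mathcal{G}_n$ and $\deg(u,\partial[0,1]^2)\neq0$.
In this event, $u$ has non-zero degree around one of the small squares $Q'$.
Then $\int_{\partial Q'}|\nabla u|\,d\mathcal{H}^1\geq\pi$, and therefore $\int_{\mathcal{G}_n}(|\nabla u|-\frac n2)_+\,d\mathcal{H}^1\geq\pi-2\geq1$.
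Taking expectations gives
\begin{equation*}
\E\Big(|\nabla u(0)|-\frac n2\Big)_+\geq\frac1{1600\,n}.
\end{equation*}
For $a\geq0$ we have $\frac12a^2=\int_0^\infty(a-t)_+\,dt\geq\frac12\sum_{n\geq1}(a-\frac n2)_+$.
Summing over $n\leq\varepsilon^{-1/2}$, we conclude that $E\geq\frac1{6400}|\log\varepsilon|$.
\end{proof}

\subsection{Long Vortex Lines}\label{sec: long}

To find long lines, we erase the contribution of the short ones by a local modification of the phase increments, and then apply Proposition \ref{prop: lattice} on a coarser lattice.
A similar local deletion of neutral clusters is used for dislocations in \cite{dLGaPo12,Gi19}.

\begin{proof}[Proof of Theorem \ref{thm: consequences} \ref{item: long}]
By scaling, let $R=1$, so that $u$ is $1$-dependent.
For $z\in\Z^2$ set $P_z=Q_z\times\{0\}$ and $P_z^+=P_z+[-1,1]^3$.
Let $C_z$ be the event that a connected subset of $\{u=0\}\cap P_z^+$ meets both $P_z$ and $\partial P_z^+$.
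It suffices to show that $\P(C_0)\geq\frac1{7200}$.

\medskip\noindent
\textbf{Step 1.} \emph{Reduction to smooth fields.} \\
Hausdorff limits of compact connected sets are connected.
Hence, $C_0$ is closed under locally uniform convergence of fields.
Let $\varrho_\theta$ be a mollifier supported in $B_\theta(0)$, and let $g$ be the convolution of $\varrho_{1/2}$ with an independent complex white noise.
For $\theta\leq\frac12$, the fields $\varrho_\theta*u+\theta g$ are smooth, stationary, symmetric, and $2$-dependent.
They converge locally uniformly to $u$ as $\theta\to0$, so it is enough to prove the bound for them.
By Bulinskaya's lemma, \cite[Proposition 6.11]{AzWs09}, a $C^1$ process $\R\to\R^2$ whose one-point densities are uniformly bounded has almost surely no zero.
We may therefore assume that $u$ is smooth and $2$-dependent, and that on any given line it has almost surely no zero.

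\medskip\noindent
\textbf{Step 2.} \emph{Enclosing the short lines.} \\
Suppose that $C_z$ does not occur.
By the cut wire theorem, \cite[Theorem 5.2]{Na92}, the compact set $\{u=0\}\cap P_z^+$ is the disjoint union of two compact sets, one of which misses $\partial P_z^+$ while the other misses $P_z$.
Hence, there is a finite union $O_z$ of open balls with rational centres and radii such that $P_z\subseteq O_z$, the closure of $O_z$ lies in the interior of $P_z^+$, and $u\neq0$ on $\partial O_z$.
We choose $O_z$ such that $O_z-(z,0)$ comes first in a fixed enumeration of all finite unions of such balls.
If $C_z$ occurs, let $O_z=\emptyset$.
The open set $O=\bigcup_zO_z$ lies in $\{|x_3|<1\}$, and $u\neq0$ on $\partial O$.

\medskip\noindent
\textbf{Step 3.} \emph{Modification of the increments.} \\
Define $(s,\eta)$ from $u(\cdot,0)$ as in the proof of Theorem \ref{thm: kibble}, but on the lattice $6\Z^2$.
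For an oriented edge $e$ of this lattice, orient the rectangle $e\times[0,1]$ such that $e\times\{0\}$ is a positively oriented part of its boundary.
Let $m_e$ be the Brouwer degree, with respect to the value $0$, of $u$ on the intersection of $O$ with the relative interior of this rectangle.
It is well defined by steps 1 and 2.
We set
\begin{equation*}
\tilde\eta_e=\eta_e-2\pi m_e .
\end{equation*}
The integer $m_e$ does not change if $u$ is replaced by $\zeta u$.
Moreover, $O_z$ can meet the rectangle only if $Q_z$ meets $e$.
Hence, $m_e$ is determined by the restriction of $u$ to $(e+[-2,2]^2)\times\R$.
For subgraphs of $6\Z^2$ without a common vertex, such neighbourhoods have distance at least $2$.
Thus the law of $(s,\tilde\eta)$ is admissible after rescaling the lattice.

Let $Q=[0,6]^2$, and assume that none of the $36$ events $C_z$ with $Q_z\subseteq Q$ occurs.
Then $Q\times\{0\}\subseteq O$.
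By Sard's theorem, there are arbitrarily small $a\in\C$ which are regular values of $u$ and of its restrictions to the faces of $Q\times[0,1]$.
For such $a$, the set $\{u=a\}\cap O\cap(Q\times[0,1])$ is a compact oriented one-dimensional manifold.
Its end points lie in the interiors of the bottom face and of the four lateral faces.
As their signed number is zero,
\begin{equation*}
\deg(u(\cdot,0),\partial Q)=\sum_{e\subseteq\partial Q}m_e .
\end{equation*}
This means that $Q$ is regular for $(s,\tilde\eta)$.
Proposition \ref{prop: lattice} yields $36\,\P(C_0)>\frac1{200}$.
\end{proof}

\subsection{An Invariant Random Map on the Infinite Simplex}\label{sec: simplex}

We use the notation of Section \ref{sec: obstruction}.
Attach to the simplices $\tau\in\Sigma_+$ independent labels $\xi_\tau$, each of which is a sequence of independent, uniformly distributed variables.
We say that a random map or cochain is given by a \textit{local rule} if its restriction to a simplex $\sigma$ is almost surely a Borel function of $(\xi_\tau)_{\tau\subseteq\sigma\setminus\{0\}}$.
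This function may depend only on the dimension of $\sigma$ and on whether $0\in\sigma$.
Such representations are familiar from the theory of exchangeable arrays, \cite{Ka05}.

\begin{proposition}\label{prop: simplex}
Let $M$ and $G$ be as in Theorem \ref{thm: free} and $N\in\N$.
There exist a constant $L=L(M,N)$ and a random $L$-Lipschitz map $U:\Sigma_+^N\to M$, given by a local rule, such that $gU$ has the same law as $U$ for all $g\in G$.
\end{proposition}

The vertex $0$ is auxiliary.
It provides a local primitive of each obstruction cocycle, but it breaks the symmetry.
We restore the symmetry by adding uniformly distributed coboundaries.
Auxiliary gauge fields are used for a related purpose in \cite{WaWeWi18}.

\begin{proof}
The universal cover of $M$ is closed, and every isometry of $M$ lifts to it.
Hence, we may assume that $M$ is simply connected.
By induction on $k$, we construct random maps $U_k:\Sigma^k\to M$ such that
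\begin{enumerate}[label=(\alph*)]
\item $U_k$ is given by a local rule which uses only finitely many entries of each label, \label{item: ind1}
\item $U_k$ is Lipschitz on each simplex, with a deterministic constant $L_k$, \label{item: ind2}
\item the law of the restriction of $U_k$ to $\Sigma_+^k$ is $G$-invariant, \label{item: ind3}
\item $U_k$ is null-homotopic on the boundary of every $(k+1)$-simplex of $\Sigma$. \label{item: ind4}
\end{enumerate}
Property \ref{item: ind2} implies a Lipschitz bound on the whole skeleton.
Indeed, if $|\lambda-\lambda'|_1=2\theta<2$, then $\min\{\lambda,\lambda'\}/(1-\theta)$ shares a simplex with each of $\lambda,\lambda'$ and has distance at most $2\theta$ from both.
If $\theta=1$, we use that $M$ is bounded.
So the restriction of $U_N$ to $\Sigma_+^N$ proves the proposition.

Below, every new random variable attached to a simplex $\sigma$ is generated from a so far unused entry of $\xi_{\sigma\setminus\{0\}}$.
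The letters $g_\sigma,g_\sigma',g_\sigma''$ denote such variables with Haar distribution on $G$.
To start, fix $y_0\in M$ and set $U_0(0)=y_0$ and $U_0(j)=g_jy_0$ for $j\geq1$.
Now let $k\geq1$ and suppose that $U_{k-1}$ is given.

\medskip\noindent
\textbf{Step 1.} \emph{A preliminary extension.} \\
With the map $\mathcal{E}$ from Lemma \ref{lemma: lipschitz}, define on every $k$-simplex $\sigma$ of $\Sigma$
\begin{equation*}
V_{|\sigma}=g_\sigma\,\mathcal{E}\big(g_\sigma^{-1}(U_{k-1})_{|\partial\sigma}\big).
\end{equation*}
For $h\in G$ it holds $g\,\mathcal{E}(g^{-1}hf)=h\,\tilde g\,\mathcal{E}(\tilde g^{-1}f)$, where $\tilde g=h^{-1}g$ is again Haar distributed.
Hence, the law of the extension depends equivariantly on the boundary values, and $V$ satisfies \ref{item: ind1}--\ref{item: ind3}.
For $k=1$ it also satisfies \ref{item: ind4}, and we set $U_1=V$.

From now on let $k\geq2$.
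Write $A=\pi_k(M)$ and $A_\R=A\otimes\R$, and denote the natural map $A\to A_\R$ by $a\mapsto a_\R$.
Its kernel $A_{tor}$ is finite, and the quotient $\mathbb{T}$ of $A_\R$ by its image is a torus, possibly trivial.
We denote the quotient map by a bar and fix a bounded Borel right inverse $\kappa:\mathbb{T}\to A_\R$ of it.
The group $G$ acts on all these groups.
The obstruction cocycle $c=c_V$ is given by a local rule.
By Lemma \ref{lemma: lipschitz} \ref{item: lip1}, its values lie in a deterministic finite set.

\medskip\noindent
\textbf{Step 2.} \emph{An equivariant primitive with real coefficients.} \\
For a $k$-simplex $\sigma$ of $\Sigma$ let
\begin{equation*}
v(\sigma)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\iota_jc_\R(\sigma).
\end{equation*}
Conditionally on $(\xi_\tau)_{\tau\subseteq\sigma\setminus\{0\}}$, the terms with $j>\max\sigma$ are independent, identically distributed, and bounded.
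By the law of large numbers, the limit exists almost surely and equals their conditional expectation.
Thus $v$ is bounded and given by a local rule.
Since $\delta c=0$, formula \eqref{eq: cone} shows that $\delta\iota_jc=c$ for all $j$, and so $\delta v=c_\R$.
Finally, the restrictions of $c$ and $v$ to $\Sigma_+$ are $G$-equivariant functions of the restriction of $V$ to $\Sigma_+^k$.

\medskip\noindent
\textbf{Step 3.} \emph{Random rounding.} \\
Let $\alpha$ be a $\mathbb{T}$-valued $(k-2)$-cochain on $\Sigma_+$ with new, independent, Haar distributed values.
On the $(k-1)$-simplices $\tau$ of $\Sigma_+$, with the vertices in increasing order, define
\begin{equation*}
\gamma=\iota_0v+\delta(\kappa\circ\alpha)\quad\text{and}\quad\beta(\tau)=g_\tau'\,\kappa\big((g_\tau')^{-1}\,\bar\gamma(\tau)\big).
\end{equation*}
By \eqref{eq: cone}, it holds on $\Sigma_+$
\begin{equation}\label{eq: gamma}
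\delta\gamma=v-\iota_0c_\R,\quad\text{and hence}\quad\delta\bar\gamma=\bar v .
\end{equation}
Since $\bar\beta=\bar\gamma$, the set of all $a\in A$ with $a_\R=\gamma(\tau)-\beta(\tau)$ is a coset of $A_{tor}$.
We choose $a(\tau)$ uniformly in this coset, independently for different $\tau$, and put $a(\tau)=0$ if $0\in\tau$.
Then
\begin{equation*}
w=\iota_0c+\delta a
\end{equation*}
is an $A$-valued $k$-cochain on $\Sigma$ which is given by a local rule.
Its values lie in a deterministic finite set, which we may enlarge to be invariant under $G$ and under a change of sign.
In view of \eqref{eq: gamma},
\begin{equation}\label{eq: w}
\delta w=c\ \text{ on }\Sigma\quad\text{and}\quad w_\R=v-\delta\beta\ \text{ on }\Sigma_+ .
\end{equation}
Finally, with the map $\mathcal{D}$ from Lemma \ref{lemma: lipschitz} we define on every $k$-simplex $\sigma$ of $\Sigma$
\begin{equation*}
(U_k)_{|\sigma}=g_\sigma''\,\mathcal{D}\big((g_\sigma'')^{-1}V_{|\sigma},\,-(g_\sigma'')^{-1}w(\sigma)\big).
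\end{equation*}
This map satisfies \ref{item: ind1} and \ref{item: ind2}.
Since $[U_k,V]=-w$, it follows from \eqref{eq: difference} and \eqref{eq: w} that $c_{U_k}=0$, which is \ref{item: ind4}.

\medskip\noindent
\textbf{Step 4.} \emph{Invariance of the law.} \\
Consider the restrictions to $\Sigma_+$ of
\begin{equation}\label{eq: list}
V,\quad\bar\gamma,\quad\beta,\quad w,\quad U_k .
\end{equation}
For each of the last four objects, we determine its conditional law given \textit{all} random variables used before it.
\begin{itemize}
\item By Lemma \ref{lemma: haar} with $K=\mathbb{T}$ and by \eqref{eq: gamma}, $\bar\gamma$ is uniformly distributed on the solutions of $\delta\bar\gamma=\bar v$.
\item The law of $\beta$ is an equivariant function of $\bar\gamma$, by the computation in step 1.
\item The cochain $a$ is the sum of a cochain determined by the earlier variables and an independent uniform $A_{tor}$-valued cochain. By Lemma \ref{lemma: haar} with $K=A_{tor}$, $w$ is therefore uniformly distributed on a coset of the $A_{tor}$-valued cocycles. This coset is the set of all solutions of the two equations \eqref{eq: w} on $\Sigma_+$.
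\item The law of $U_k$ is an equivariant function of $V$ and $w$, again as in step 1.
\end{itemize}
By step 2, each of these conditional laws depends only on the preceding members of \eqref{eq: list}, and it does so equivariantly.
In particular, the simplices containing $0$ do not enter.
As the law of the first member is $G$-invariant, so is the joint law of \eqref{eq: list}.
This proves \ref{item: ind3}.
\end{proof}

\begin{remark}\label{rem: ordered}
The same local rule defines a random map on the $N$-skeleton of the full simplex over any countable, totally ordered set.
This map is again $L$-Lipschitz and $G$-invariant in law, since both properties can be checked on finitely many vertices at a time.
\end{remark}

\begin{remark}
Step 3 fails for $k=1$ because there is no cochain $\alpha$ of degree $-1$.
A uniformly distributed solution of $\delta\bar\gamma=\bar v$ then contains a global random constant.
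By Theorem \ref{thm: kibble}, this cannot be repaired for $M=S^1$.
\end{remark}

\subsection{Fields without Defects}\label{sec: free}

\begin{proof}[Proof of Theorem \ref{thm: free}]
By scaling, it suffices to consider $\ell=2$. Let $N=\max\{d,4\}$.

\medskip\noindent
\textbf{Step 1.} \emph{A random partition of unity.} \\
Let $(x_i,t_i)_i$ be a Poisson process of unit intensity on $\R^d\times(0,\infty)$.
Set $\psi(x)=(1-|x|^2)^{-1}$ for $|x|<1$, $\psi(x)=\infty$ otherwise, and
\begin{equation*}
f_i(x)=t_i+\psi(x-x_i).
\end{equation*}
Let $f_-(x)$ be the smallest and $f_+(x)$ the $(N+2)$-nd smallest of these numbers, and $D=f_+-f_-$.
Almost surely, every ball contains infinitely many $x_i$, so that $f_+$ is locally bounded.
On a bounded set only finitely many $f_i$ take a value below a given level $t$, and $\min\{f_i,t\}$ is $2t^2$-Lipschitz.
Hence, $f_-$ and $f_+$ are locally Lipschitz.

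For fixed $x$, the finite values $f_i(x)$ form a Poisson process on $(1,\infty)$ with intensity $t\mapsto\mathcal{L}^d(\{\psi<t\})$.
This intensity is bounded, and it is bounded away from zero for $t\geq2$.
Therefore, $f_+(x)$ has moments of all orders, and conditioning on $f_-(x)$ gives
\begin{equation}\label{eq: gap}
\P(D(x)\leq\theta)\leq C\theta^{N+1}.
\end{equation}
If $D$ is $L'$-Lipschitz on a unit cube and has a zero there, then $D\leq L'\sqrt d/n$ at one of the $(n+1)^d$ points of the grid of mesh $\frac1n$.
By \eqref{eq: gap}, this has probability $O(n^{d-N-1})$.
Letting $n\to\infty$, we see that almost surely $D>0$ everywhere.
So we can define
\begin{equation*}
\lambda_i=\frac{(f_+-f_i)_+}{\sum_j(f_+-f_j)_+}.
\end{equation*}
This is a locally finite, locally Lipschitz partition of unity, and at each point at most $N+1$ of the $\lambda_i$ are positive.
The denominator is at least $D$, so that $\sum_i|\nabla\lambda_i|\leq Cf_+^2/D$ almost everywhere.
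By \eqref{eq: gap} and $N\geq4$, it holds $\E\,D(x)^{-4}<\infty$.
The Cauchy-Schwarz inequality yields $\E[f_+(x)^4D(x)^{-2}]\leq C(d)$.

\medskip\noindent
\textbf{Step 2.} \emph{Definition of the field.} \\
Order the Poisson points by the values $t_i$, and attach independent labels to their finite subsets.
Let $U$ be the corresponding map from Proposition \ref{prop: simplex} and Remark \ref{rem: ordered}, and set
\begin{equation*}
u(x)=U\big((\lambda_i(x))_i\big).
\end{equation*}
This field is stationary and locally Lipschitz.
It is $G$-invariant even conditionally on the Poisson process.
Its restriction to a set $A$ is determined by the points with $\operatorname{dist}(x_i,A)<1$ and by the labels of the sets of such points.
Hence, $u$ is $2$-dependent.
The energy bound follows from $|\nabla u|\leq CL\sum_i|\nabla\lambda_i|$ and step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classification}]
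Let $M=G/H$.
If $M$ is connected and $\pi_1(M)$ is finite, we apply Theorem \ref{thm: free} with a $G$-invariant metric.

Conversely, let $u$ be a field as in the statement.
By continuity, $u(0)$ and $u(x)$ lie in the same component of $M$.
This component is uniformly distributed by invariance, and $u(0)$ and $u(x)$ are independent for large $|x|$.
Hence, $M$ is connected.
Then the identity component of $G$ acts transitively, and we may assume that $G$ is connected.

The commutator subgroup $G'$ is compact, connected, and semisimple, so that $\pi_1(G')$ is finite.
The quotient $G/(G'H)$ is a torus.
If it is non-trivial, there exists a continuous surjective homomorphism $\chi:G\to S^1$ which is trivial on $H$.
It induces an equivariant map $\chi:M\to S^1$.
The restriction of $\chi\circ u$ to a plane is then a stationary, symmetric, finitely dependent field without zeros, in contradiction to Theorem \ref{thm: kibble}.
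Therefore, $G=G'H$ and $M=G'/(G'\cap H)$.
The exact sequence $\pi_1(G')\to\pi_1(M)\to\pi_0(G'\cap H)$ shows that $\pi_1(M)$ is finite.
\end{proof}

\subsection{Symmetric Colourings}\label{sec: colour}

We combine Proposition \ref{prop: simplex} with the standard colouring of the Borsuk graph by the facets of a simplex, see \cite{Ma03}.
We also need the following result from \cite[Section 2, step (iv)]{Ho23}, which builds on \cite{HoLi16}.
There exists $c=c(d)$ such that for every $m\in\N$ there is a finitely dependent random set $\{x_i\}\subseteq\Z^d$ with the following properties:
its law is invariant under all isometries of $\Z^d$, different points have $\ell^1$-distance larger than $m$, and every site has $\ell^1$-distance at most $cm$ from the set.

\begin{proof}[Proof of Theorem \ref{thm: colour}]
Consider the sphere
\begin{equation*}
M=\{y\in\R^q:\ |y|=1,\ y_1+\dots+y_q=0\}.
\end{equation*}
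It is simply connected because $q\geq4$.
Its isometry group contains $y\mapsto-y$ and all permutations of the coordinates.
If $\mu$ is the largest coordinate of $y\in M$, then the positive coordinates sum to at most $(q-1)\mu$.
Hence, $1=|y|^2\leq(q-1)\mu^2+(q-1)^2\mu^2$, and so $\mu\geq\frac1q$.

For the random set above and $x\in\Z^d$, let
\begin{equation*}
\lambda_i(x)=\frac{(2cm-|x-x_i|_1)_+}{\sum_j(2cm-|x-x_j|_1)_+}.
\end{equation*}
The denominator is at least $cm$.
At each site at most $N+1$ of the $\lambda_i$ are positive, where $N=N(d)$ does not depend on $m$.
Consequently, $\sum_i|\lambda_i(x)-\lambda_i(x')|\leq C(d)/m$ for neighbours $x,x'$.

Order the points $x_i$ by independent uniform marks, attach independent labels to their finite subsets, and set $u(x)=U((\lambda_i(x))_i)$ with $U$ from Proposition \ref{prop: simplex} and Remark \ref{rem: ordered}.
As in the proof of Theorem \ref{thm: free}, the process $u:\Z^d\to M$ is finitely dependent.
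Its law is invariant under the isometries of $\Z^d$ and under those of $M$.
Since $L(M,N)$ does not depend on $m$, we can choose $m$ such that
\begin{equation}\label{eq: slow}
|u(x)-u(x')|\leq\frac1q\quad\text{for all neighbours }x,x'.
\end{equation}
Define $\tilde u(x)=(-1)^{|x|_1}u(x)$.
We colour $x$ with the index of a largest coordinate of $\tilde u(x)$, where ties are broken uniformly and independently.

If two neighbours had the same colour $j$, then $u_j\geq\frac1q$ at the even one and $u_j\leq-\frac1q$ at the odd one.
This contradicts \eqref{eq: slow}, so the colouring is proper.
It is finitely dependent, and its law is invariant under permutations of the colours.
Finally, an isometry of $\Z^d$ either preserves the parity of all sites or reverses the parity of all sites.
Thus it transforms the law of $\tilde u$ into the law of $\tilde u$ or of $-\tilde u$.
These two laws coincide, and therefore the law of the colouring is invariant under all isometries.
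\end{proof}

\end{document}
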